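\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\T}{\mathrm{T}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\MSE}{\mathrm{MSE}}
\newcommand{\mx}{\mathbf{x}}
\newcommand{\my}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\mX}{\mathbf{X}}
\newcommand{\mY}{\mathbf{Y}}
\newcommand{\mZ}{\mathbf{Z}}
\newcommand{\mypara}[1]{\smallskip\noindent\emph{#1} }
\newcommand{\myparab}[1]{\smallskip\noindent\textbf{#1} }

\title{A Short Proof of the Error Bound for\\ Adaptive Reduced Rank Regression}
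\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the regression problem $\my=M\mx+\epsilon$ with more features than observations. Wu, Wong, Li, Liu and Kanade proved that an algorithm built from two SVDs has a test error bound that does not depend on the number of features. This work gives a short proof of their theorem, for the same algorithm and under the same hypotheses. The proof bounds the error on the training features, where the problem is exactly one of matrix denoising, and passes to the test error through one nuclear norm inequality. No eigenvector perturbation theory is needed. The argument also removes one of the two remainder terms in the theorem and multiplies the exponent of the other by four, which answers a question of Wu et al. An example shows that the new exponent is best possible for this algorithm.
\end{abstract}

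\section{Introduction}

The subject of this paper is the model $\my=M\mx+\epsilon$, with features $\mx\in\R^{d_1}$, responses $\my\in\R^{d_2}$, an unknown matrix $M$ and Gaussian noise $\epsilon$. The number of observations $n$ may be far below $d_1$. In that case the empirical covariance $C$ of the features is singular, and a good fit on the training features does not by itself imply a good forecast.

Wu, Wong, Li, Liu and Kanade~\cite{wu} designed the algorithm \textsc{Adaptive-RRR} for this regime. It whitens the features by a principal component analysis (PCA), truncated at the last large eigenvalue gap, and then thresholds the singular values of the fitted coefficients. Their main theorem~\cite[Theorem~1]{wu} assumes a power law upper bound on the eigenvalues of the true covariance $C^*$. It bounds the mean squared error (MSE) by the signal below the threshold, with coefficient one, plus a noise cost for each direction above the threshold, plus two vanishing remainders.

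The existing proof shows that the estimated whitening map is close to the true one up to a rotation. This takes a matrix Chernoff bound, a search for a spectral gap, the Davis--Kahan theorem, and perturbation bounds for square roots and inverses. Five error matrices are then estimated and carried through the denoising step.

We give a proof in which the two whitening maps are never compared. It rests on three short arguments: $C$ is close to $C^*$ in nuclear norm, a spectrum with only small gaps has a small tail, and thresholding does at least as well as the zero estimate along each vector of a suitable basis. Apart from elementary linear algebra and probability, the only outside input is the standard bound on the norm of a Gaussian matrix.

The shorter proof also gives a better bound. With gap parameter $\delta$, decay exponent $\omega$ and an accuracy parameter $\xi$, the remainder improves from
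\[
O\Big(\sqrt{\xi/\delta^3}\Big)+O\Big(\delta^{\frac{\omega-1}{4(\omega+1)}}\Big)
\qquad\text{to}\qquad
O\Big(\delta^{\frac{\omega-1}{\omega+1}}\Big).
\]
Wu et al.\ attribute their factor $\frac14$ to two uses of the Cauchy--Schwarz inequality and ask whether these can be avoided. Our result shows that they can, and a matching example shows that the exponent cannot be raised further.

\section{Preliminaries}

\myparab{Notation.} The rows of $\mX\in\R^{n\times d_1}$ and $\mY\in\R^{n\times d_2}$ are the observations. Let $C^*=\E[\mx\mx^\T]=V^*\Lambda^*(V^*)^\T$ and $C=\frac1n\mX^\T\mX$. Their eigenvalues are $\lambda^*_1\ge\lambda^*_2\ge\cdots$ and $\lambda_1\ge\lambda_2\ge\cdots$. All lists of eigenvalues and singular values are continued by zeros. We write $\|\cdot\|_2$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the spectral, Frobenius and nuclear norms. For a matrix $H$ with $d_1$ columns, the \emph{training} and \emph{test} seminorms are given by
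\[
\|H\|_C^2=\Tr(HCH^\T),\qquad \|H\|_{C^*}^2=\Tr(HC^*H^\T)=\E_{\mx}\|H\mx\|_2^2 .
\]
As in~\cite{wu}, ``with high probability'' means with probability at least $1-n^{-5}$ for large $n$. We write $a\gg b$ when $a/b\to\infty$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\textwidth}
\textsc{Adaptive-RRR}$(\mX,\mY)$, with parameters $\delta$ and $\theta$.
\begin{enumerate}
\item Compute the SVD $\mX=\sqrt n\,U\Lambda^{1/2}V^\T$ and let $k_1=\max\{i:\lambda_i-\lambda_{i+1}\ge\delta\}$. Using the $k_1$ leading components, set $\hat\mZ_+=\sqrt n\,U_{k_1}$ and $\hat\Pi=\Lambda_{k_1}^{-1/2}V_{k_1}^\T$.
\item Set $\hat N_+=\frac1n\mY^\T\hat\mZ_+$ and $\tau=\theta\sigma_\epsilon\sqrt{d_2/n}$. Obtain $\hat A$ from $\hat N_+$ by replacing each singular value smaller than $\tau$ with zero. Return $\hat M=\hat A\hat\Pi$.
\end{enumerate}
\end{minipage}}
\caption{The algorithm of Wu et al.~\cite{wu}. If no gap reaches $\delta$, we set $k_1=0$ and $\hat M=0$. The proofs cover this case, with empty matrices given norm zero.}
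\label{fig:alg}
\end{figure}

\myparab{The model.} The data are $n$ independent samples from $\my=M\mx+\epsilon$, where $\mx\sim N(0,C^*)$ and $\epsilon\sim N(0,\sigma_\epsilon^2I_{d_2})$ are independent and $\sigma_\epsilon>0$. The following is assumed throughout.

\begin{assumption}\label{ass}
We have $\|M\|_2\le\Upsilon$, $\Tr C^*=1$, and $\lambda_i^*\le c\,i^{-\omega}$ for all $i$, where $\omega\ge2$.
\end{assumption}

Comparison with an integral gives, for every integer $m\ge1$,
\begin{equation}\label{eq:decay}
\sum_{i>m}\lambda_i^*\le c\,m^{1-\omega}.
\end{equation}
Let $N=MV^*(\Lambda^*)^{1/2}$ be the coefficient matrix for exactly whitened features, and let $\sigma_1^N\ge\sigma_2^N\ge\cdots$ be its singular values. The quantity to be bounded is
\[
\MSE=\E_{\mx}\|\hat M\mx-M\mx\|_2^2=\|\hat M-M\|_{C^*}^2 .
\]
This error and the normalization $\E\|\mx\|_2^2=1$ are the ones defined in~\cite[Section~2]{wu}. The statement of their theorem abbreviates them as $\E\|\hat\my-\my\|_2^2$ and $\|\mx\|_2=1$. The same section makes the standing assumption $n\le d_2^4$, which we use in Corollary~\ref{cor:wu}.

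We quote one result on random matrices.

\begin{fact}[{\cite[Theorem~II.13]{ds}}]\label{fact:gauss}
If $\Gamma$ is a $p\times q$ matrix of independent standard Gaussians, then $\Pr[\|\Gamma\|_2>\sqrt p+\sqrt q+t]\le e^{-t^2/2}$ for all $t>0$.
\end{fact}

\section{Upper bound}

Fix $0<\delta\le1$ and run the algorithm in Fig.~\ref{fig:alg}. We abbreviate
\[
\gamma=\delta^{\frac{\omega-1}{\omega+1}},\qquad \eta=(5+2c)\,\delta\gamma .
\]

\subsection{Intuition of the proof}

\myparab{Working with the training features.} The columns of $\hat\mZ_+$ are exactly orthogonal, however poorly $C$ estimates $C^*$. Given $\mX$, the matrix $\hat N_+$ is therefore a fixed matrix plus independent Gaussian noise. The error in the training seminorm splits into a denoising error and the part lost with the discarded features, and there is no cross term.

\myparab{Passing to the test features.} A spectral norm bound on $C-C^*$ compares the two seminorms at a cost proportional to $\|H\|_F^2$. This is too weak, because $\|M\|_F$ need not be bounded. A nuclear norm bound costs only $\|H\|_2^2$. Such a bound is available because $C^*-C\preceq C^*$, so the positive eigenvalues of $C^*-C$ decay at least as fast as those of $C^*$. The trace then controls the negative ones.

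\myparab{The role of the gap.} We use just two consequences of the rule for $k_1$. The retained eigenvalues are at least $\delta$, and all later gaps are less than $\delta$. The following proposition contains everything else we need about $\mX$.

\begin{proposition}\label{prop:features}
With probability at least $1-4e^{-n\delta^6/8}$ over $\mX$, we have $\Tr C\le2$ and:
\begin{enumerate}
\item[(i)] The seminorms are close: $\big|\|H\|_{C^*}^2-\|H\|_C^2\big|\le\eta\|H\|_2^2$ for all $H$ simultaneously.
\item[(ii)] Little variance is discarded: $\sum_{i>k_1}\lambda_i\le(4+2c)\gamma+2\eta$.
\end{enumerate}
\end{proposition}

Combining it with a deterministic lemma on thresholding gives our main result.

\begin{theorem}\label{thm:main}
Let $\theta\ge6$ and $d_2\ge2/\delta$. With probability at least $1-4e^{-n\delta^6/8}-e^{-d_2/2}$ over the training data, the output of \textsc{Adaptive-RRR} satisfies, for every integer $\ell\ge0$,
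\begin{equation}\label{eq:main}
\MSE\le\sum_{i>\ell}(\sigma_i^N)^2+\frac52\cdot\frac{\ell d_2\theta^2\sigma_\epsilon^2}{n}+(100+40c)\,\Upsilon^2\,\delta^{\frac{\omega-1}{\omega+1}} .
\end{equation}
\end{theorem}

\begin{corollary}[Theorem~1 of~\cite{wu}]\label{cor:wu}
Let $\Upsilon$, $c$ and $\theta\ge6$ be constants, let $n\le d_2^4$, and let $\delta^3\gg\xi\gg\log^3n/\sqrt n$. Let $\ell^*$ be the number of singular values of $N$ that exceed $\theta\sigma_\epsilon\sqrt{d_2/n}$. With high probability,
\[
\MSE\le\sum_{i>\ell^*}(\sigma_i^N)^2+O\Big(\frac{\ell^*d_2\theta^2\sigma_\epsilon^2}{n}\Big)+O\Big(\sqrt{\xi/\delta^3}\Big)+O\Big(\delta^{\frac{\omega-1}{4(\omega+1)}}\Big).
\]
\end{corollary}

\begin{proof}
For large $n$ we have $n\delta^6\ge\log^6n$, and hence $2/\delta\le2n^{1/6}\le n^{1/4}\le d_2$. So Theorem~\ref{thm:main} applies, and its failure probability is at most $4e^{-(\log^6n)/8}+e^{-n^{1/4}/2}\le n^{-5}$. Take $\ell=\ell^*$ and use $\gamma\le\gamma^{1/4}$.
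\end{proof}

The full version of~\cite{wu} starts the first sum at $i=\ell^*$, which gives a weaker statement. The further conditions imposed there, namely $\lambda_1^*<1$, $d_1\le d_2^3$ and a lower bound on $\sigma_\epsilon$, are not needed.

\subsection{Analysis}

Step~1 proves Proposition~\ref{prop:features}. Step~2 treats the thresholding operation. Step~3 puts the two together.

\subsubsection{Step 1. The features (proof of Proposition~\ref{prop:features})}

\begin{lemma}\label{lem:conc}
With probability at least $1-4e^{-n\delta^6/8}$, both $\|C-C^*\|_F$ and $|\Tr C-1|$ are at most $\delta^3$.
\end{lemma}

\begin{proof}
In the eigenbasis of $C^*$ we may write $\mX=\mZ(\Lambda^*)^{1/2}$, where $\mZ$ has independent standard Gaussian entries. Put $W=\frac1n\mZ^\T\mZ-I$. Since $\sum_i\lambda_i^*=1$,
\[
\|C-C^*\|_F^2=\sum_{i,j}\lambda_i^*\lambda_j^*W_{ij}^2,\qquad
(\Tr C-1)^2=\Big(\sum_i\lambda_i^*W_{ii}\Big)^2\le\sum_i\lambda_i^*W_{ii}^2 .
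\]
Thus, if $F$ is either quantity in the lemma, $F^2$ is at most a fixed convex combination of the $W_{ij}^2$.

Each $W_{ij}$ is the average of $n$ independent copies of $g^2-1$ or of $gg'$, where $g,g'$ are independent standard Gaussians. These variables have moment generating functions $e^{-s}(1-2s)^{-1/2}$ and $(1-s^2)^{-1/2}$, both at most $e^{2s^2}$ for $|s|\le\frac14$. Hence $\E\cosh(tW_{ij})\le e^{2t^2/n}$ for $t=n\delta^3/4$. The function $v\mapsto\cosh(t\sqrt v)$ is increasing and convex on $[0,\infty)$, because its power series has nonnegative coefficients. The inequalities of Markov and Jensen now give
\[
\Pr[F>\delta^3]\le\frac{\E\cosh(tF)}{\cosh(t\delta^3)}\le2e^{2t^2/n-t\delta^3}=2e^{-n\delta^6/8}.\qedhere
\]
\end{proof}

The rest of this step is deterministic. We work on the event of Lemma~\ref{lem:conc}, where in particular $\Tr C\le2$.

\mypara{Part (i).} Let $\mu_1\ge\mu_2\ge\cdots\ge\mu_{d_1}$ be the eigenvalues of $C^*-C$, with orthonormal eigenvectors $\bw_i$. We have $\mu_i\le\delta^3$ by Lemma~\ref{lem:conc}, and $\mu_i\le\lambda_i^*$ because $C\succeq0$. Use the first bound for $i\le m=\lceil\delta^{-3/\omega}\rceil$ and the second for $i>m$. By~\eqref{eq:decay},
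\[
\|C^*-C\|_*=2\sum_i\max\{\mu_i,0\}+(\Tr C-1)
\le2m\delta^3+2c\,m^{1-\omega}+\delta^3
\le(5+2c)\,\delta^{3-3/\omega}\le\eta .
\]
The last step holds because $2-\frac3\omega\ge\frac{\omega-1}{\omega}\ge\frac{\omega-1}{\omega+1}$ for $\omega\ge2$. Part (i) follows, since $\|H\|_{C^*}^2-\|H\|_C^2=\sum_i\mu_i\|H\bw_i\|_2^2$.

\mypara{Part (ii).} Now take $m=\lceil\delta^{-1/(\omega+1)}\rceil$. Every gap after index $k_1$ is less than $\delta$, so $\lambda_i\le\lambda_{i+m}+m\delta$ for $i>k_1$. Applying this to the first $m$ terms of the tail gives
\[
\sum_{i>k_1}\lambda_i\le m^2\delta+2\sum_{i>k_1+m}\lambda_i\le4\gamma+2\sum_{i>m}\lambda_i .
\]
Let $P$ be the orthogonal projection onto the $\min\{m,d_1\}$ leading eigenvectors of $C^*$. Since $P$ has rank at most $m$, we have $\Tr(PC)\le\sum_{i\le m}\lambda_i$. Part (i) and~\eqref{eq:decay} then give
\[
\sum_{i>m}\lambda_i\le\|I-P\|_C^2\le\|I-P\|_{C^*}^2+\eta\le c\gamma+\eta .
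\]
This proves Proposition~\ref{prop:features}. \qed

\subsubsection{Step 2. Analysis of hard thresholding}

\begin{lemma}\label{lem:denoise}
Let $\tau>0$, and let $A,G\in\R^{d_2\times k}$ with $\|G\|_2\le\tau/2$. Obtain $\hat A$ from $A+G$ by replacing each singular value smaller than $\tau$ with zero. Then $\|\hat A\|_2\le2\|A\|_2$, and every orthogonal projection $S$ on $\R^{d_2}$ of rank at most $\ell$ satisfies
\[
\|\hat A-A\|_F^2\le\|(I-S)A\|_F^2+\tfrac52\,\ell\tau^2 .
\]
\end{lemma}

\begin{proof}
Let $K$ be the span of the retained left singular vectors of $A+G$. For a unit vector $\bu\in K$, we have $\bu^\T\hat A=\bu^\T(A+G)$, and this vector has length at least $\tau$. Therefore
\begin{equation}\label{eq:kept}
\|\bu^\T(\hat A-A)\|_2=\|\bu^\T G\|_2\le\tau/2\le\|\bu^\T A\|_2 .
\end{equation}
For a unit vector $\bu\in K^\perp$, we have $\bu^\T\hat A=0$ and $\|\bu^\T(A+G)\|_2\le\tau$. Therefore
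\begin{equation}\label{eq:dropped}
\|\bu^\T(\hat A-A)\|_2=\|\bu^\T A\|_2\le3\tau/2 .
\end{equation}
If $\hat A\ne0$, then~\eqref{eq:kept} shows $\|A\|_2\ge\tau/2\ge\|G\|_2$, so $\|\hat A\|_2\le\|A+G\|_2\le2\|A\|_2$.

Each of $K$ and $K^\perp$ meets $\ker S$ in a subspace of codimension at most $\ell$. So each has an orthonormal basis with at most $\ell$ vectors outside $\ker S$. The sum of $\|\bu^\T(\hat A-A)\|_2^2$ over the two bases is $\|\hat A-A\|_F^2$. By~\eqref{eq:kept} and~\eqref{eq:dropped}, a vector in $\ker S$ contributes at most $\|\bu^\T A\|_2^2=\|\bu^\T(I-S)A\|_2^2$, and these terms total at most $\|(I-S)A\|_F^2$. The other vectors contribute at most $\ell(\tau/2)^2+\ell(3\tau/2)^2=\frac52\ell\tau^2$.
\end{proof}

\subsubsection{Step 3. The MSE (proof of Theorem~\ref{thm:main})}

Condition on an $\mX$ for which the conclusions of Proposition~\ref{prop:features} hold. The retained eigenvalues are at least $\delta$ and sum to at most $2$. Hence $k_1\le2/\delta\le d_2$ and $\|\hat\Pi\|_2\le\delta^{-1/2}$.

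\myparab{The denoising problem.} Write $\mY=\mX M^\T+E$, where $E$ holds the noise. Then
\[
\hat N_+=A+G,\qquad\text{where}\quad A=MV_{k_1}\Lambda_{k_1}^{1/2},\quad G=\tfrac1{\sqrt n}E^\T U_{k_1}.
\]
The columns of $U_{k_1}$ are orthonormal and $E$ is independent of $\mX$. So $G$ is a $d_2\times k_1$ matrix of independent $N(0,\sigma_\epsilon^2/n)$ entries. By Fact~\ref{fact:gauss} with $t=\sqrt{d_2}$, we have $\|G\|_2\le3\sigma_\epsilon\sqrt{d_2/n}\le\tau/2$, except with probability $e^{-d_2/2}$. Assume this bound, so that Lemma~\ref{lem:denoise} applies.

\myparab{Error on the training features.} Let $\bv_i$ be the columns of $V$, so that $\|H\|_C^2=\sum_i\lambda_i\|H\bv_i\|_2^2$. For $i\le k_1$, the vectors $\sqrt{\lambda_i}M\bv_i$ and $\sqrt{\lambda_i}\hat M\bv_i$ are the $i$-th columns of $A$ and $\hat A$. For $i>k_1$, we have $\hat M\bv_i=0$. Thus
\begin{equation}\label{eq:train}
\|\hat M-M\|_C^2\le\|\hat A-A\|_F^2+\Upsilon^2\sum_{i>k_1}\lambda_i .
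\end{equation}
Let $S$ project onto the $\min\{\ell,d_2\}$ leading left singular vectors of $N$. Since $NN^\T=MC^*M^\T$, Proposition~\ref{prop:features}(i) gives
\[
\|(I-S)A\|_F^2\le\|(I-S)M\|_C^2\le\|(I-S)M\|_{C^*}^2+\Upsilon^2\eta=\sum_{i>\ell}(\sigma_i^N)^2+\Upsilon^2\eta .
\]
Bounding the two terms of~\eqref{eq:train} by Lemma~\ref{lem:denoise} and Proposition~\ref{prop:features}(ii), we obtain
\begin{equation}\label{eq:train2}
\|\hat M-M\|_C^2\le\sum_{i>\ell}(\sigma_i^N)^2+\tfrac52\,\ell\tau^2+\Upsilon^2\big((4+2c)\gamma+3\eta\big).
\end{equation}

\myparab{Error on the test features.} By Lemma~\ref{lem:denoise}, $\|\hat A\|_2\le2\|A\|_2\le2\Upsilon\sqrt{\lambda_1}\le3\Upsilon$. Hence $\|\hat M-M\|_2\le3\Upsilon\delta^{-1/2}+\Upsilon\le4\Upsilon\delta^{-1/2}$. Proposition~\ref{prop:features}(i) holds for all $H$ at once, so we may apply it to $\hat M-M$:
\[
\MSE\le\|\hat M-M\|_C^2+16\Upsilon^2\eta/\delta .
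\]
Insert~\eqref{eq:train2} and use $\eta\le\eta/\delta=(5+2c)\gamma$. The remainder is at most $\big(4+2c+19(5+2c)\big)\Upsilon^2\gamma\le(100+40c)\Upsilon^2\gamma$, which is~\eqref{eq:main}. \qed

\section{Lower bound}

This section is not needed for the upper bound. It shows that the last term of~\eqref{eq:main} is a real cost of the gap rule. The statement concerns \textsc{Adaptive-RRR} only and is separate from the local minimax bound of~\cite{wu}, which we do not revisit.

\myparab{The instance.} Fix $\omega\ge2$ and $\theta\ge6$. Take $d_1=n$, $d_2=\lceil\sqrt n\rceil$, $\sigma_\epsilon=1$ and $M=[I_{d_2},0]$. Let $C^*$ be diagonal with $\lambda_i^*=a\,i^{-\omega}$ for $i\le d_1$, where $a\in[\frac12,1]$ makes the trace one. Assumption~\ref{ass} holds with $\Upsilon=c=1$, and $(\sigma_i^N)^2=\lambda_i^*$ for $i\le d_2$.

\begin{proposition}\label{prop:lower}
Let $n$ be large and $n^{-1/6}\le\delta\le\frac12$. On this instance, $\MSE=\Omega(\gamma)$ with probability at least $1-4e^{-n\delta^6/8}$, while the first two terms of~\eqref{eq:main} at $\ell=\ell^*$ are $o(\gamma)$.
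\end{proposition}

\begin{proof}
On the event of Lemma~\ref{lem:conc} we have $k_1\le2/\delta<d_1$. If $k_1\ge1$, Weyl's inequality $|\lambda_i-\lambda_i^*|\le\|C-C^*\|_2$ gives
\[
\delta\le\lambda_{k_1}-\lambda_{k_1+1}\le\lambda^*_{k_1}-\lambda^*_{k_1+1}+2\delta^3\le\omega k_1^{-\omega-1}+\delta/2 .
\]
So the rank of $\hat M$ is at most $q=\lceil(2\omega/\delta)^{1/(\omega+1)}\rceil$, and $2q\le d_2$ for large $n$. Since $\MSE=\|\hat MV^*(\Lambda^*)^{1/2}-N\|_F^2$, the Eckart--Young theorem yields
\[
\MSE\ge\sum_{q<i\le2q}\lambda_i^*\ge\tfrac q2(2q)^{-\omega}=\Omega(\gamma).
\]
For the second claim, $\ell^*$ minimizes $\sum_{i>\ell}(\sigma_i^N)^2+\ell\tau^2$. At $\ell=\lceil n^{1/4}\rceil$ this expression is $O(n^{-1/4})$ by~\eqref{eq:decay}, whereas $\gamma\ge\delta\ge n^{-1/6}$.
\end{proof}

\section{Related work and comparison}

\myparab{The original proof.} The only earlier proof of Corollary~\ref{cor:wu} that we know is in~\cite{wu}. The algorithm and the form of the bound are theirs, and we reuse two of their ideas. The first is to telescope eigenvalue gaps. They do so to find an index with a large gap and a small tail, while Proposition~\ref{prop:features}(ii) works directly from the maximality of $k_1$. The second is to sum the denoising error over an adapted orthonormal basis and compare it with the zero forecast. Lemma~\ref{lem:denoise} is a streamlined form of that argument. Our basis respects the splitting $K\oplus K^\perp$, and no feature estimation error enters the lemma. Their analysis of the whitening map and of the five error matrices is replaced by Proposition~\ref{prop:features}(i). This inequality compares squared seminorms, so no cross terms arise and the two Cauchy--Schwarz losses disappear.

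\myparab{Low rank estimation.} Bunea, She and Wegkamp~\cite{bsw} analyze singular value thresholding for a fixed design. Our treatment of the projected noise $G$ is the same as in their Lemma~3. Their oracle inequality for the squared error, like that of Klopp~\cite{klopp}, multiplies the approximation error by a constant larger than one. It cannot stand in for Lemma~\ref{lem:denoise}, because $\theta$ is fixed and $\sum_{i>\ell^*}(\sigma_i^N)^2$ can be of order one. Koltchinskii, Lounici and Tsybakov~\cite{klt} obtain leading constant one for nuclear norm penalization, which is a different estimator. Comparing empirical and population risks by trace duality is also a known device. Foygel, Horrell, Drton and Lafferty~\cite{fhdl} use it for nonparametric reduced rank regression.

\myparab{Principal component regression.} Conditioning on the design and working in the empirical eigenbasis is standard for this method. Wahl~\cite{wahl} points out that its prediction error can be controlled by weaker quantities than distances between eigenspaces. Hucker and Wahl~\cite{hw} and Kim, Fu, Bartlett, Lee and Wu~\cite{kim} give refined bounds in high dimensions. These results concern a scalar response and hold up to constant factors. They do not treat the gap rule or the second SVD.

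\section{Conclusion}

The guarantee for \textsc{Adaptive-RRR} follows from an exact denoising problem on the training features and a nuclear norm bound on the empirical covariance. Accurate estimates of the eigenvectors of $C^*$ are not required. The resulting bound has explicit constants and a single remainder $O(\delta^{(\omega-1)/(\omega+1)})$, whose order cannot be improved for this algorithm under the hypotheses of Corollary~\ref{cor:wu}.

\end{document}
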